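\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Gb}{\Gamma_{\rm b}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cc}{{\rm c}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Contact Dynamics in a Bose Gas of Any Degeneracy near a Narrow Fano-Feshbach Resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the dynamics of the two-body contact near a narrow, lossy Fano-Feshbach resonance from the many-body master equation. The existing two-body theory assumes a nondegenerate gas with frozen density and momentum distribution. We prove that neither assumption is needed in the narrow-resonance limit of the lattice-regularized two-channel model. For a gas at any temperature, with or without a condensate, and for any bounded drive that leaves the molecule a finite lifetime, the momentum distribution and the contact follow a closed kinetic equation over the whole life of the gas. The error bounds are uniform in the volume, and the Gaussian form of the state, which kinetic theories of lossy gases usually postulate, is part of the conclusion. For periodic pulses we obtain the loss coefficient in closed form and show that its average decreases as the gas decays.
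\end{abstract}
\maketitle

A central question about a quantum gas out of equilibrium is when its evolution can be computed from the motion of a few particles. Tan's contact $\mathcal C_2$~\cite{Tan} is a natural test case. Near a Fano-Feshbach resonance (FFR) it is proportional to the density of closed-channel molecules, so it can be read from the losses that occur when these molecules are destroyed by light~\cite{Partridge,WTC}.

Journeaux \emph{et al.}~\cite{Journeaux} used this relation to resolve the growth of $\mathcal C_2$ in dysprosium, accumulating losses over as many as several thousand pulses across a narrow FFR. Their theory averages the closed-channel amplitude of one pair of atoms over a fixed thermal distribution. It rests on the virial expansion~\cite{Sun}, which requires a nondegenerate gas and does not follow its depletion. The decay of the atom number is described by a separate rate equation, and degenerate gases are left as an open direction.

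Degenerate gases have been studied at short times~\cite{Qi} and with cumulant or variational approximations~\cite{Ahmed,Wang}. For the slow decay under weak loss, the usual tool is the assumption that the state remains a generalized Gibbs ensemble~\cite{Lange,Bouchoule}, which is a Gaussian state for free bosons~\cite{Rowlands}. Related kinetic equations follow from truncated or resummed diagrammatic expansions~\cite{Gerbino,Hosseinabadi}. None of these long-time descriptions comes with an error bound. Rigorous results for thermal bosons, such as Ref.~\cite{Caporaletti}, concern closed systems in a mean-field scaling.

In this Letter, we prove that the driven many-body problem reduces to a two-body one when the resonance is narrow. The density and temperature are arbitrary and stay fixed in the limit, the volume may be taken to infinity first, and the result holds until the gas has disappeared. For a constant Markovian loss, the form of the limiting equation is known~\cite{Rowlands,Gerbino}. What is new, to our knowledge, is its proof for a Bose gas at fixed density, together with the inclusion of a driven molecular state, a condensate, and the time-resolved contact.

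We regularize the two-channel model on a periodic cubic lattice of spacing $r_0$ with $V=L^3$ sites, keeping the parabolic dispersion~\cite{WC}. In units $\hbar=m=r_0=1$, we have $\epsilon_k=k^2/2$ for $k\in[-\pi,\pi)^3$, continued periodically. Atoms $a$ and molecules $b$ evolve according to
\begin{align}
H&=\sum_k\Big\{\epsilon_k a_k^\dagger a_k+\Big[\frac{\epsilon_k}{2}+\Re E_0(t)\Big]b_k^\dagger b_k\Big\}+\frac{g}{\sqrt2}\sum_x\big(b_x^\dagger a_x^2+a_x^{\dagger2}b_x\big),\nonumber\\
\dot\rho&=-i[H,\rho]+\Gb(t)\sum_x\Big(b_x\rho b_x^\dagger-\tfrac12\{b_x^\dagger b_x,\rho\}\Big).\label{master}
\end{align}
Here $g^2=4\pi/R^\star$, where the range parameter $R^\star$ is inversely proportional to the resonance width~\cite{Petrov}. The contact density is $\mathcal C_2=(8\pi/R^\star)n_b=2g^2n_b$, with $n_b$ the molecular density. As in Ref.~\cite{Journeaux}, there is no background interaction. The complex detuning $E_0=\Re E_0-i\Gb/2$ is any piecewise continuous function with
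\begin{equation}
|E_0(t)|\le E_*,\qquad \Gb(t)\ge\Gamma_0>0 .\label{drive}
\end{equation}
This covers quenches, sweeps and pulse trains. The experiment has a nonzero decay rate even between pulses.

At $t=0$ there are no molecules, each atomic mode is thermally populated with mean occupation $f_k$, and the mode $k=0$ may also carry a coherent condensate of density $n_\cc$. We assume only that, for some $p>1$ and some $D$,
\begin{equation}
n_\cc+\frac1V\sum_kf_k^{\,p}\le D .\label{data}
\end{equation}
The ideal Bose gas, with its zero mode assigned to the condensate, satisfies this condition at every temperature for $p<3/2$.

To write the limiting equations, we let an index $j$ run over the thermal modes, with momentum $k_j$ and density $n_j=f_{k_j}/V$, and over one more value $j=\cc$ for the condensate, with $k_\cc=0$. Each pair of modes has an amplitude defined by
\begin{equation}
i\dot\chi_{jl}=[E_0(t)-\Delta_{jl}]\,\chi_{jl}+1,\qquad\chi_{jl}(0)=0,\label{chi}
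\end{equation}
where $\Delta_{jl}=\epsilon_{k_j}+\epsilon_{k_l}-\epsilon_{k_j+k_l}/2$. If $k_j+k_l$ lies in the Brillouin zone, $\Delta_{jl}=|k_j-k_l|^2/4$ is the continuum collision energy and the lattice drops out. The function $\phi=-\sqrt2\,g\,e^{-i\Delta_{jl}t}\chi_{jl}$ then solves the evolution equation of Ref.~\cite{Journeaux} without its memory integral, which carries an extra factor $1/R^\star$. The kinetic equation and the associated contact are
\begin{equation}
\dot n_j=-g^2\,\Gb(t)\,n_j\sum_l\zeta_{jl}|\chi_{jl}(t)|^2n_l,\qquad
\mathcal C_2^{\rm kin}=g^4\sum_{jl}\zeta_{jl}|\chi_{jl}(t)|^2n_jn_l .\label{kin}
\end{equation}
The bunching factor is $\zeta_{jl}=2$, except that $\zeta_{\cc\cc}=1$. We write $f_k(t)$ and $n_\cc(t)$ for the solution and $n=\sum_jn_j$ for its density. The amplitudes vary on the time scale of the drive, while the populations vary on the loss time, of order $g^{-2}$.

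\emph{Theorem.} For every $\tau>0$ there are constants $C,\kappa>0$, depending only on $\tau,p,D,E_*,\Gamma_0$, with the following property. For all small $g$, all $L\ge1/g$, and all drives and initial states obeying Eqs.~\eqref{drive} and \eqref{data}, the solution of Eq.~\eqref{master} satisfies
\begin{align}
\sup_{0\le t\le\tau/g^2}\ \frac1V\sum_k\Big|{\rm Tr}\,[\rho(t)\,a_k^\dagger a_k]-f_k(t)-Vn_\cc(t)\,\delta_{k0}\Big|&\le Cg^\kappa,\label{T1}\\
\frac1{g^2}\int_0^{\tau/g^2}\big|\mathcal C_2(t)-\mathcal C_2^{\rm kin}(t)\big|\,dt&\le Cg^{\kappa}.\label{T2}
\end{align}
For $t\le\tau/g^2$, the state of the atoms on any set $X$ of sites is within $C|X|^{1/2}g^\kappa$, in trace norm, of a Gaussian state with occupations $f_k(t)$ and condensate density $n_\cc(t)$. For $\tau=\infty$, the left-hand sides of Eqs.~\eqref{T1} and \eqref{T2} still tend to zero as $g\to0$, uniformly in $L$, in the drive and in the initial state.

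Since $\mathcal C_2^{\rm kin}$ is of order $g^4$, Eq.~\eqref{T2} is a relative error $g^\kappa$. The absolute value is inside the integral. In a pulse train, the bound therefore controls the buildup of the contact within individual pulses, for all but a vanishing fraction of them. Without a condensate and with frozen Maxwellian populations, Eq.~\eqref{kin} returns the law $\mathcal C_2=(4\pi/R^\star)\,n^2\langle|\phi|^2\rangle_T$ of Ref.~\cite{Journeaux}.

The proof is given in the Supplemental Material. We write the initial state as a mixture of coherent states and count the particles that leave a suitably evolved coherent state, following Hepp and Rodnianski and Schlein~\cite{Hepp,RS}. Conservation of atoms removes all cubic terms from the growth of this count. Two obstacles remain, both specific to bosons. First, a thermal field has arbitrarily large fluctuations in a large volume. We show that molecular decay limits the number of atoms on highly occupied sites, and then use the logarithmic device of Yudovich~\cite{Yudovich}. Second, molecules emit atom pairs spontaneously, and a direct estimate of this process gives an error of order one at the loss time. We show that these pairs disperse, using bounded observables whose evolution is controlled by the density alone.

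Let us now apply Eq.~\eqref{kin} to the protocol of Ref.~\cite{Journeaux}, in which $E_0$ alternates between $E_0^{\rm on}$ and $E_0^{\rm off}$ for durations $t_{\rm on}$ and $t_{\rm off}$. In terms of the exposure time $t_{\rm exp}$, the total time spent in the on phase, averaging over a period gives (see End Matter)
\begin{equation}
\frac{dn_j}{dt_{\rm exp}}=-n\,n_j\,\mathcal L_j,\qquad \mathcal L_j=\sum_l\frac{\zeta_{jl}}2\,L_2(\Delta_{jl})\,\frac{n_l}{n},\label{avg}
\end{equation}
with
\begin{equation}
L_2(\Delta)=\frac{16\pi}{R^\star t_{\rm on}}\Im\bigg[\frac{t_{\rm on}}{z_{\rm on}}+\frac{t_{\rm off}}{z_{\rm off}}+i\Big(\frac1{z_{\rm on}}-\frac1{z_{\rm off}}\Big)^2\frac{(1-q_{\rm on})(1-q_{\rm off})}{1-q_{\rm on}q_{\rm off}}\bigg].\label{L2}
\end{equation}
Here $z_{\rm on}=E_0^{\rm on}-\Delta$ and $q_{\rm on}=e^{-iz_{\rm on}t_{\rm on}}$, and likewise for the off phase. The last denominator sums the amplitudes created by all earlier pulses. It is the narrow-resonance form of the multipath interference seen in Ref.~\cite{Journeaux}. When $L_2$ is independent of the collision energy, the loss rate is $L_2(n^2-n_\cc^2/2)$, which contains the familiar suppression of bunching by a condensate~\cite{Kagan}.

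In general, the coefficient extracted from a decay curve is $d(1/n)/dt_{\rm exp}=\bar{\mathcal L}=\sum_j\mathcal L_jn_j/n$. The fraction $n_j/n$ changes at the relative rate $-n(\mathcal L_j-\bar{\mathcal L})$, and the kernel in Eq.~\eqref{avg} is symmetric. It follows that
\begin{equation}
\frac{d^2}{dt_{\rm exp}^2}\,\frac1n=-2\sum_jn_j\,(\mathcal L_j-\bar{\mathcal L})^2\le0,
\end{equation}
an instance of Fisher's theorem on selection~\cite{Fisher}. Thus $1/n$ is concave at any degeneracy. A rate equation with a constant coefficient is exact in this limit only if all populated modes are lost at the same rate.

In conclusion, we have proved that two-body amplitudes determine the contact of a Bose gas near a narrow lossy FFR at any degeneracy and throughout its decay. The theorem concerns a uniform gas and is asymptotic in $R^\star$ at fixed $r_0$. The exponent $\kappa$ that we obtain is small and decreases with $\tau$, so it does not provide a practical error bar. In the dysprosium experiment $R^\star$ is comparable to $\sqrt{\hbar/m\Gb}$, and the memory integral of Ref.~\cite{Journeaux} remains necessary for a quantitative fit. Including it at long times means including the elastic collisions that rethermalize the gas. This, and the broad-resonance regime, remain open.

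\section*{End Matter}

\section{Loss coefficient for a pulse train}

Equation~\eqref{chi} implies $|\chi_{jl}|\le2/\Gamma_0$ and
\begin{equation}
-2\Im\chi_{jl}=(\Gb+\partial_t)|\chi_{jl}|^2 .\label{optical}
\end{equation}
For a periodic drive, $\chi$ approaches a periodic function exponentially fast. The difference between $\Gb|\chi|^2$ and its asymptotic period average then has a bounded primitive. An integration by parts in the equation for $\ln n_j$, followed by Gronwall's inequality, shows that replacing one by the other changes $n_j$ by a relative amount $O(g^2)$ for $t\le\tau/g^2$. This gives Eq.~\eqref{avg} with
\[
L_2=\frac{2g^2}{t_{\rm on}}\int_{\rm period}\Gb|\chi|^2dt=-\frac{4g^2}{t_{\rm on}}\Im\int_{\rm period}\chi\,dt .
\]
In each phase $\chi=-1/z+y\,e^{-izt}$, with $t$ measured from the start of the phase. Let $\delta=1/z_{\rm on}-1/z_{\rm off}$. Continuity requires $y_{\rm off}=y_{\rm on}q_{\rm on}-\delta$ and $y_{\rm on}=y_{\rm off}q_{\rm off}+\delta$, so that
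\[
y_{\rm on}=\delta\,\frac{1-q_{\rm off}}{1-q_{\rm on}q_{\rm off}},\qquad y_{\rm off}=-\delta\,\frac{1-q_{\rm on}}{1-q_{\rm on}q_{\rm off}} .
\]
A phase of duration $t$ contributes $-t/z+y(1-q)/(iz)$ to $\int\chi\,dt$. Adding the two contributions gives Eq.~\eqref{L2}.

\section*{Supplemental Material}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section{Notation and elementary estimates}

Constants depend only on $\tau,p,D,E_*,\Gamma_0$, and times lie in $[0,\tau/g^2]$. We denote by $h$ the one-body matrix with eigenvalues $\epsilon_k$. We set $\theta=g^{-1/8}$ and call \emph{window} any time interval $I=[s,s']$ of length at most $\theta$.

Let $\xi_j$ be independent standard complex Gaussian variables for the thermal modes, and let $\xi_\cc=1$. The initial state is the average of the coherent states with amplitudes $\sum_j\xi_j\sqrt{n_j(0)}\,e^{ik_jx}$. We evolve each of them with Eq.~\eqref{master}. For an operator $J$, we write $\langle J\rangle$ for its expectation value at fixed $\xi$ and $\|J\|=\langle J^\dagger J\rangle^{1/2}$. The symbol $\E$ averages over $\xi$ \emph{and over the site} $x$, whose label is often omitted. For a random field $y$ we put $\|y\|_2=(\E|y|^2)^{1/2}$. In this norm $h$ is bounded and $e^{iht}$ is unitary.

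The number $\sum_x(a_x^\dagger a_x+2b_x^\dagger b_x)$ commutes with $H$, is lowered by losses, has finite-dimensional eigenspaces, and has finite moments initially. This justifies the differentiations below. Its balance equation gives
\begin{equation}
\frac d{dt}\E\langle a^\dagger a+2b^\dagger b\rangle=-2\Gb n_b,\qquad \E\langle a^\dagger a+2b^\dagger b\rangle\le C,\qquad\int_0^\infty n_b\,dt\le C .\label{balance}
\end{equation}

We need three facts about free motion. The first is
\begin{equation}
\sum_y|(e^{iht})_{xy}|\le C(1+|t|)^3 .\label{l1}
\end{equation}
Indeed, $e^{i\epsilon_kt}$ is a product of three continuous periodic functions with derivatives at most $\pi|t|$. By the Cauchy-Schwarz and Parseval relations, the moduli of the Fourier coefficients of each factor sum to at most $C(1+|t|)$. Periodizing to finite $L$ cannot increase this sum.

Second, for any $K$ and any interval $\mathcal I$ of length $1/\theta$,
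\begin{equation}
V^{-1}\,\#\{k:\ \epsilon_k+\epsilon_{K-k}\in\mathcal I\}\le C\theta^{-1/2}.\label{count}
\end{equation}
As a function of one component of $k$, this energy consists of at most two parabolas with unit leading coefficient. The condition therefore selects at most four intervals of length $O(\theta^{-1/2})$, and $1/L\le\theta^{-1/2}$.

Third, let $\mu$ be a positive measure that gives weight at most $\mu_*$ to every interval of length $1/\theta$. For a window $I$, Gallagher's argument~\cite{Gallagher} gives
\begin{equation}
\int\Big|\int_I\psi(t)e^{i\omega t}dt\Big|^2d\mu(\omega)\le6\pi\theta\mu_*\int_I|\psi|^2dt .\label{sieve}
\end{equation}
To see this, let $\Psi(\omega)=\int_I\psi\,e^{i\omega(t-s)}dt$. On an interval $\mathcal I$ of length $1/\theta$ we have $\sup|\Psi|^2\le\int_{\mathcal I}(\theta|\Psi|^2+2|\Psi\Psi'|)$. Summing over a tiling of the line and using Plancherel's identity gives Eq.~\eqref{sieve}.

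\section{Construction of the reference fields}

Define slow amplitudes by $A_j(0)=\sqrt{n_j(0)}$ and
\[
i\dot A_j=g^2A_j\sum_l\zeta_{jl}n_l\Big(\Re\chi_{jl}-\frac i2\Gb|\chi_{jl}|^2\Big).
\]
Then $|A_j|^2=n_j\le n_j(0)$ and $|\dot A_j|\le Cg^2|A_j|$. With $e_j=e^{i(k_jx-\epsilon_{k_j}t)}$, we introduce
\[
\alpha^0=\sum_j\xi_jA_je_j,\qquad \beta^0=gB^0,\qquad B^0=\frac1{\sqrt2}\sum_{jl}\xi_j\xi_lA_jA_l\chi_{jl}\,e_je_l .
\]
Wick's theorem gives $2g^2\E|\beta^0|^2=\mathcal C_2^{\rm kin}$. Equations~\eqref{chi} and \eqref{optical} give
\begin{equation}
i\dot\alpha^0=h\alpha^0+\sqrt2g\,\overline{\alpha^0}\beta^0-g^2r^0,\qquad
i\dot\beta^0=\Big(\frac h2+E_0\Big)\beta^0+\frac g{\sqrt2}(\alpha^0)^2+O(g^3).\label{raw}
\end{equation}
The last term comes from $\dot A_j$ and is measured in $\|\cdot\|_2$. The remainder $r^0$ is
\begin{equation}
r^0=\sum_{jlm}\Xi_{jlm}A_jA_l\bar A_m\chi_{jl}\,e_je_l\bar e_m-\frac i2\sum_{jl}\xi_jA_je_j\,\zeta_{jl}n_l\,\partial_t|\chi_{jl}|^2,\label{r}
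\end{equation}
where
\[
\Xi_{jlm}=\xi_j\xi_l\bar\xi_m-\delta_{jm}\xi_l-\delta_{lm}\xi_j+\delta_{j\cc}\delta_{l\cc}\delta_{m\cc}.
\]
This quantity vanishes if $m=\cc$ and $j$ or $l$ equals $\cc$. Otherwise it is a Wick-ordered monomial, and these are orthogonal apart from the symmetry $j\leftrightarrow l$. Hence $\E|\sum y_{jlm}\Xi_{jlm}|^2\le2\sum|y_{jlm}|^2$ for any coefficients $y_{jlm}$, with the sum restricted to nonzero $\Xi_{jlm}$.

The remainder is not small, but it oscillates. We claim that on every window
\begin{equation}
\Big\|\int_Ie^{ih(t-s)}r^0(t)\,dt\Big\|_2\le C\theta^{1-\gamma},\qquad\gamma=\frac14\Big(1-\frac1p\Big).\label{osc}
\end{equation}
Freezing $A_j$ and $n_j$ at time $s$ costs $Cg^2\theta^2\le C$. The second sum in Eq.~\eqref{r} then gives a total derivative, whose integral is $O(1)$. The squared norm of the first is at most
\[
2\sum_{jlm}n_jn_ln_m\Big|\int_I\chi_{jl}(t)e^{i\Omega t}dt\Big|^2,\qquad\Omega=\epsilon_{k_j+k_l-k_m}+\epsilon_{k_m}-\epsilon_{k_j}-\epsilon_{k_l}.
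\]
Among the triples with $\Xi_{jlm}\ne0$ and a given choice of which indices are thermal, the fraction with $\Omega\in\mathcal I$ is at most $C\theta^{-1/2}$. This follows from Eq.~\eqref{count}, by varying $k_m$ if $m$ is thermal, and by varying $k_j$ at fixed $k_j+k_l$ if $m=\cc$. By H\"older's inequality and Eq.~\eqref{data}, these triples carry a total weight $\sum n_jn_ln_m\le C\theta^{-2\gamma}$. Finally,
\[
\chi_{jl}(t)=-i\int_0^tU(t,\sigma)\,e^{i\Delta_{jl}\sigma}d\sigma,\qquad U(t,\sigma)=\exp\Big(-i\int_{t-\sigma}^tE_0\,dt'\Big),
\]
where $|U|\le e^{-\Gamma_0\sigma/2}$ and $U$ does not depend on $j,l$. Minkowski's inequality in $\sigma$, followed by Eq.~\eqref{sieve} with $\psi(t)=U(t,\sigma)1_{t\ge\sigma}$, proves Eq.~\eqref{osc}.

We next remove extremely large field values. A polynomial of degree $d$ in Gaussian variables with bounded second moment has all its moments bounded, and exceeds $M$ in modulus with probability at most $Ce^{-cM^{2/d}}$ (Ref.~\cite{Janson}, Theorems 5.10 and 6.7). This applies to $\alpha^0$, $B^0$ and $r^0$, with $d=1,2,3$, and to the time derivatives of the first two. Set $\lambda=\ln^2g$, and define $\alpha,B,r$ by projecting $\alpha^0,B^0,r^0$ radially onto the disks
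\[
|\alpha|^2\le\lambda,\qquad|B|\le\lambda,\qquad|r|\le\lambda .
\]
These projections are 1-Lipschitz and act with a probability smaller than any power of $g$. The three fields, and the time derivatives of $\alpha$ and $B$, therefore change by $O(g^3)$ in $\|\cdot\|_2$. With $\beta=gB$, we obtain
\begin{equation}
i\dot\alpha=h\alpha+\sqrt2g\,\bar\alpha\beta-g^2r+\varrho_1,\qquad
i\dot\beta=\Big(\frac h2+E_0\Big)\beta+\frac g{\sqrt2}\alpha^2+\varrho_2,\label{ref}
\end{equation}
where $\|\varrho_{1,2}\|_2\le Cg^3$. Equation~\eqref{osc} holds for $r$ as well, and the weight $Z=|\alpha|^2+|B|$ satisfies
\begin{equation}
Z\le2\lambda,\qquad\E\,1_{Z>M}\le Ce^{-c_0M}.\label{Z}
\end{equation}

\section{Atoms on highly occupied sites}

Let $\hat n=a_x^\dagger a_x$. For $\Lambda\ge3$, consider the on-site operators
\[
\varphi=(\Lambda+\hat n)^{-1}a_x^2,\qquad F_\Lambda=a_x^{\dagger2}\varphi=\frac{\hat n(\hat n-1)}{\Lambda+\hat n-2}.
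\]
In the number basis one finds $\hat n\le\Lambda+2F_\Lambda$, $\varphi^\dagger\varphi\le\min(1,\hat n/\Lambda)$ and $[\hat n,\varphi]=-2\varphi$, together with
\[
[a,\varphi]=-\frac1{(\Lambda+\hat n)(\Lambda+\hat n+1)}\,a^3,\qquad
[a^\dagger,\varphi]=-\frac{2\Lambda+\hat n-2}{(\Lambda+\hat n-1)(\Lambda+\hat n)}\,a .
\]
The matrix elements of these two commutators are $O[(\Lambda+\hat n)^{-1/2}]$. Their operator norms are thus at most $C\Lambda^{-1/2}$, and those of $[a^2,\varphi]$ and $[a^{\dagger2},\varphi]$ are at most $C$.

With $\tilde a=\sum_{y\ne x}h_{xy}a_y$, the master equation gives
\begin{align*}
-i\frac d{dt}\langle b^\dagger\varphi\rangle={}&\frac g{\sqrt2}\big\langle F_\Lambda+b^\dagger b\,[a^{\dagger2},\varphi]+b^{\dagger2}[a^2,\varphi]\big\rangle
+\big\langle[(h/2+E_0)b]^\dagger\varphi\big\rangle\\
&+\big\langle b^\dagger\big(-2h_{xx}\varphi+[a^\dagger,\varphi]\,\tilde a+[a,\varphi]\,\tilde a^\dagger\big)\big\rangle .
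\end{align*}
By Eq.~\eqref{balance}, $\E\|\tilde a\|^2$, $\E\|\tilde a^\dagger\|^2$ and $\E\|b^\dagger\|^2$ are bounded, and $\E\|\varphi\|^2\le C/\Lambda$. The Cauchy-Schwarz inequality then bounds the average of every term on the right other than $F_\Lambda$ by $C(\Lambda^{-1/2}+g)\sqrt{n_b}$. We multiply by $g$ and integrate in time. Since $|\E\langle b^\dagger\varphi\rangle|\le C$ and $g\int_0^{\tau/g^2}\sqrt{n_b}\,dt\le C$, we find
\begin{equation}
g^2\int_0^{\tau/g^2}\E\langle F_\Lambda\rangle\,dt\le C(\Lambda^{-1/2}+g).\label{F}
\end{equation}

Now split the event $Z>M$ into layers $\ell<Z\le\ell+1$ with integer $\ell\le2\lambda$. On each layer use $\hat n\le\Lambda+2F_\Lambda$ with $\Lambda=3e^{c_0\ell/2}$. By Eqs.~\eqref{Z} and \eqref{F}, its contribution to $g^2\int\E Z\langle\hat n\rangle dt$ is at most $C(\ell+1)(e^{-c_0\ell/4}+g)$. Summing over the layers, and setting $c_1=c_0/5$, we obtain
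\begin{equation}
g^2\int_0^{\tau/g^2}\E\big[Z\,1_{Z>M}\,(\langle\hat n\rangle+Z+1)\big]dt\le C(e^{-c_1M}+g\lambda^2).\label{tail}
\end{equation}

\section{Evolution of the fluctuations}

Define $u=a-\alpha$ and $v=b-\beta$, and let
\[
\nu=\E\langle u^\dagger u+2v^\dagger v\rangle,\qquad\nu_b=\E\langle v^\dagger v\rangle .
\]
We have $\nu\le C$ and $\nu(0)=O(g^6)$. The quantity $\nu$ differs from the density in Eq.~\eqref{balance} only by terms at most linear in $a$ and $b$. Its derivative thus follows from Eqs.~\eqref{balance} and \eqref{ref} and from
\begin{equation}
i\partial_t\langle a\rangle=\langle ha+\sqrt2g\,a^\dagger b\rangle,\qquad i\partial_t\langle b\rangle=\langle(h/2+E_0)b+g\,a^2/\sqrt2\rangle .\label{Ehr}
\end{equation}
The result contains no cubic terms:
\[
\dot\nu=-2\Gb\nu_b+2\sqrt2g\Im\E\langle\alpha\,v^\dagger u+\beta\,u^{\dagger2}\rangle+2\Im\E\langle(g^2r-\varrho_1)u^\dagger-2\varrho_2v^\dagger\rangle .
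\]
We use $2\sqrt2g|\alpha|\,\|v\|\,\|u\|\le\Gamma_0\|v\|^2+2g^2|\alpha|^2\|u\|^2/\Gamma_0$, and separate $Z\le M$ from $Z>M$, where $1\le M\le\lambda$. On the second event we use $|\langle u^{\dagger2}\rangle|\le\|u\|^2+1$ and $\|u\|^2\le2\langle\hat n\rangle+2Z$. With $B_M=B\,1_{Z\le M}$, this gives
\begin{align}
\dot\nu+\Gamma_0\nu_b\le{}&CMg^2\nu+2g^2\Im\E\,r\langle u^\dagger\rangle+2\sqrt2g^2\Im\E\,B_M\langle u^{\dagger2}\rangle\nonumber\\
&+Cg^2\,\E\big[Z\,1_{Z>M}(\langle\hat n\rangle+Z+1)\big]+Cg^3 .\label{dnu}
\end{align}
The second line is controlled by Eq.~\eqref{tail}. It remains to average the two source terms over a window $I=[s,s']$.

For the linear term, Eqs.~\eqref{balance}, \eqref{ref} and \eqref{Ehr} give $\E|(i\partial_t-h)\langle u\rangle|\le Cg$. Duhamel's formula and Eq.~\eqref{l1} then give $\E|\langle u\rangle_t-e^{-ih(t-s)}\langle u\rangle_s|\le Cg\theta^4$. Using $|r|\le\lambda$, $\nu\le C$ and Eq.~\eqref{osc}, we conclude that
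\begin{equation}
\Big|\int_I\E\,r\langle u^\dagger\rangle\,dt\Big|\le C\theta^{1-\gamma}+C\lambda g\theta^5\le C\theta^{1-\gamma}.\label{linear}
\end{equation}

\section{Dispersal of spontaneously emitted pairs}

We now prove that
\begin{equation}
\int_I\Im\E\,B_M\langle u^{\dagger2}\rangle\,dt\le CM\theta\Big(\sup_I\nu+\theta^{-1/4}\Big).\label{pair}
\end{equation}
For a unit vector $w$, let $u^\dagger(w)=\sum_yw_yu_y^\dagger$, $N(w)=u^\dagger(w)u(w)$ and $P(w)=u(w)+u^\dagger(w)$. The pair amplitude can be written as
\begin{equation}
S_t(w):=-\Re\langle u^\dagger(w)^2\rangle_t=\langle N(w)\rangle_t+\tfrac12-\tfrac12\langle P(w)^2\rangle_t .\label{S}
\end{equation}
We replace $P^2$ by the bounded operator $Q=2(1-\cos\eta P)/\eta^2$, with $\eta=g^{1/4}$. It satisfies
\begin{equation}
P^2-12N-\eta^2/2\ \le\ Q\ \le\ P^2 .\label{Q}
\end{equation}
Indeed, $G=P^2-Q$ obeys $0\le G\le\min(P^2,\eta^2P^4/12)$. Let $\Pi$ project on the vacuum of the mode $w$. Positivity gives $G\le2\Pi G\Pi+2(1-\Pi)G(1-\Pi)$. The first term is at most $\eta^2/2$, because $\langle P^4\rangle=3$ in the vacuum. The second is at most $12N$, because $P^2\le4N+2$.

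Next we show that $Q$ evolves almost freely. Fix $\xi$, $x$ and $t\in I$. Choose $w$ supported on the site $x$, with a phase such that $\Im(B_M\langle u_x^{\dagger2}\rangle_t)=|B_M|S_t(w)$. For $s\le\sigma\le t$, set $w^\sigma=e^{ih(t-\sigma)}w$ and $W=e^{i\eta P(w^\sigma)}$, where $u=a-\alpha(\sigma)$.

In $d\langle W\rangle_\sigma/d\sigma$, the kinetic energy cancels against the motion of $w^\sigma$. The molecular energy and the losses do not contribute, since $W$ acts only on atoms. The coupling enters through
\[
[a_y^2,W]=W\big(2i\eta\,w^\sigma_ya_y-\eta^2(w^\sigma_y)^2\big)
\]
and through the adjoint of the same identity for $W^\dagger$. Since $W$ is unitary and commutes with $b$,
\[
\Big|\frac d{d\sigma}\langle W\rangle_\sigma\Big|\le C\eta\sum_y|w_y^\sigma|\Big[g\,\|b_y\|\,(\|a_y\|+1)+|(i\dot\alpha-h\alpha)_y|\Big].
\]
The modulus $|w_y^\sigma|$ is a nonrandom function of $x-y$. By Eqs.~\eqref{balance}, \eqref{l1} and \eqref{ref}, the average of the right-hand side is at most $C\eta g\theta^3$. Therefore $\delta Q=\langle Q(w)\rangle_t-\langle Q(w^s)\rangle_s$ satisfies
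\[
\E|\delta Q|\le Cg\theta^4/\eta=Cg^{1/4}.
\]
Using the upper bound of Eq.~\eqref{Q} at time $t$ and the lower bound at time $s$ in Eq.~\eqref{S}, we obtain
\begin{equation}
S_t(w)\le S_s(w^s)+\langle N(w)\rangle_t+5\langle N(w^s)\rangle_s+\eta^2/4+|\delta Q|/2 .\label{transfer}
\end{equation}

We multiply this inequality by $|B_M|\le M$, average, and integrate over $I$. As $x$ varies, the vectors $w^s$ form an orthonormal basis. The last four terms thus contribute at most $CM\theta(\sup_I\nu+g^{1/4})$. The first gives the $\xi$ average of $V^{-1}\Im\langle\sum_{yy'}\mathcal K_{yy'}u_y^\dagger u_{y'}^\dagger\rangle_s$, with the symmetric matrix
\[
\mathcal K_{yy'}=\int_Idt\sum_xB_M(x,t)\,(e^{ih(t-s)})_{yx}\,(e^{ih(t-s)})_{y'x}.
\]
Its operator norm is at most $M\theta$. Let $\hat B_M$ be the unitary spatial Fourier transform of $B_M$. By Eqs.~\eqref{count} and \eqref{sieve}, the Hilbert-Schmidt norm obeys
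\[
\|\mathcal K\|_{\rm HS}^2=\sum_K\frac1V\sum_k\Big|\int_I\hat B_M(K,t)\,e^{i(\epsilon_k+\epsilon_{K-k})t}dt\Big|^2\le CM^2\theta^{3/2}V .
\]
A complex symmetric matrix can be written as $\sum_\ell\varsigma_\ell\,w^{(\ell)}\otimes w^{(\ell)}$, with orthonormal $w^{(\ell)}$ and singular values $\varsigma_\ell$. In each of these modes $|\langle u^{\dagger2}\rangle|\le\langle N\rangle+\langle N\rangle^{1/2}$. With $\mathcal N=\sum_y\langle u_y^\dagger u_y\rangle_s$, it follows that
\[
\Big|\Big\langle\sum_{yy'}\mathcal K_{yy'}u_y^\dagger u_{y'}^\dagger\Big\rangle_s\Big|\le M\theta\,\mathcal N+\|\mathcal K\|_{\rm HS}\sqrt{\mathcal N}.
\]
Dividing by $V$ and averaging over $\xi$ gives at most $M\theta\nu(s)+CM\theta^{3/4}$. This proves Eq.~\eqref{pair}.

\section{Completion of the proof}

Define the nondecreasing function
\[
Y(t)=\sup_{t'\le t}\Big[\nu(t')+\Gamma_0\int_0^{t'}\nu_b\,dt''\Big].
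\]
It is bounded by a constant, by Eq.~\eqref{balance} and $\E|\beta|^2\le Cg^2$. We integrate Eq.~\eqref{dnu} from $t_0$ to any $t'\le t$, tiling the interval with windows of length $\theta$ and possibly a shorter last one. Since $Y$ is monotone, the sum of $\theta\sup_I\nu$ over these windows is at most $\int_{t_0}^tY\,dt'+C\theta$. Equations~\eqref{tail}, \eqref{linear} and \eqref{pair} then give, for $1\le M\le\lambda$,
\begin{equation}
Y(t)\le Y(t_0)+C_1Mg^2\int_{t_0}^tY\,dt'+C\big(e^{-c_1M}+g^{\gamma/9}\big).\label{final}
\end{equation}
Here we used $\gamma<1/4$ and $\theta^{-\gamma}=g^{\gamma/8}$, and absorbed powers of $\lambda$ by lowering the exponent.

Suppose that $Y(t_0)\le Cg^{\kappa'}$ for some $0<\kappa'\le\gamma/9$, as is true at $t_0=0$. Choose $M=(\kappa'/c_1)\ln(1/g)$, which lies in $[1,\lambda]$ for small $g$. Gronwall's inequality gives
\[
Y(t)\le Cg^{\kappa'}e^{C_1Mg^2(t-t_0)}\le Cg^{\kappa'/2}\qquad\text{for}\quad g^2(t-t_0)\le\frac{c_1}{2C_1}.
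\]
The length of this step does not depend on $\kappa'$. After $\lceil2C_1\tau/c_1\rceil$ steps we reach $Y(\tau/g^2)\le Cg^{2\kappa}$ with some $\kappa>0$. Undoing the truncation of the fields, we have
\begin{equation}
\sup_{t\le\tau/g^2}\E\|a-\alpha^0\|^2+\int_0^{\tau/g^2}\E\|b-\beta^0\|^2dt\le Cg^{2\kappa}.\label{close}
\end{equation}

The Fourier components of $\alpha^0$ have mean square $f_k(t)+Vn_\cc(t)\delta_{k0}$, so Eq.~\eqref{T1} follows from Eq.~\eqref{close} by the Parseval and Cauchy-Schwarz relations. In the same way,
\[
\int_0^{\tau/g^2}\big|n_b-\E|\beta^0|^2\big|\,dt\le\Big(\int\E\|b-\beta^0\|^2dt\Big)^{1/2}\Big(\int\E(\|b\|+|\beta^0|)^2dt\Big)^{1/2}\le Cg^\kappa,
\]
which is Eq.~\eqref{T2}.

At fixed $\xi$, the state of the atoms on $X$ has fidelity at least $1-\sum_{x\in X}\|a_x-\alpha_x^0\|^2$ with the coherent state $\alpha^0$. Their distance in trace norm is at most twice the square root of this sum. A translation only changes the phases of the thermal $\xi_j$, so all sites contribute equally on average. The average of the coherent states is the Gaussian state with occupations $f_k(t)$ and mean field $A_\cc(t)$. This proves the statement about the local state.

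Finally, we consider $\tau=\infty$. Integrating Eq.~\eqref{chi} against $\sin\pi(t'-t)$ over $[t,t+1]$ shows that $\int_t^{t+1}|\chi_{jl}|^2dt'$ has a positive lower bound, uniformly in $j,l,t$. Each $n_j$ changes by a relative amount $O(g^2)$ in unit time. Hence $n(t+1)\le n(t)-cg^2n(t)^2$, and $n(\tau/g^2)\le C'/\tau$ with $C'$ independent of $\tau$. By Eq.~\eqref{T1} and $n_b\le\nu+Cg^2$, the exact density of atoms, free or bound, is at most $C'/\tau+Cg^\kappa$ at that time.

Both densities decrease afterwards, at the rates $\Gb\mathcal C_2^{\rm kin}/g^2$ and $\Gb\mathcal C_2/g^2$ respectively. Later times therefore contribute at most a $\tau$-independent multiple of $C'/\tau+Cg^\kappa$ to the left-hand sides of Eqs.~\eqref{T1} and \eqref{T2}. Letting $g\to0$ and then $\tau\to\infty$ completes the proof.

\end{document}
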